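\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,vlined,linesnumbered,ruled]{algorithm2e}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Oh}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Hot-potato routing with linear delay on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In hot-potato routing, a packet has to cross an edge in every time step until it is delivered. On hypercubes, meshes and trees, it has been known since the 1990s that $k$ packets can be routed so that each arrives at most $2(k-1)$ steps later than it would alone. We show that a delay linear in $k$ is achievable on every undirected network. Our algorithm works off-line, runs in polynomial time, and delays each packet by fewer than $16k$ steps, which is optimal up to the constant. Moreover, we present a deterministic local rule with delay at most $3k^3$. Neither bound depends on the size, the degrees or the diameter of the network.
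\end{abstract}

\section{Motivation}
\label{sec:motivation}

Routing without buffers, known as hot-potato or deflection routing, goes back to Baran~\cite{Baran}. It is used where storing a packet is expensive, e.g., in optical networks and in networks on chips. Every packet that reaches a node must leave it in the next step. If two packets want the same edge, one of them is sent elsewhere.

A basic measure for the cost of these conflicts is the \emph{delay} of a packet, that is, its arrival time minus the distance between its source and its destination. With buffers, this quantity is well understood. If $k$ packets follow shortest paths and queue in front of busy edges, then no delay exceeds $k-1$, whatever the network and the priority rule~\cite{MPS}. Without buffers, the corresponding bound is $2(k-1)$. Starting with Hajek~\cite{Hajek}, and most systematically in the work of Borodin, Rabani and Schieber~\cite{BRS}, it was established for several families of networks.

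Yet, the proofs depend on the geometry of these families. In a general network, a deflected packet may be pushed far from its path and run into the same opponents again. This leaves the question whether a bound of the form $\text{distance}+\Oh(k)$ holds on all undirected networks. To our knowledge, it has been open even for schedules computed off-line.

\paragraph*{Our Contribution} We answer this question affirmatively. Every instance with $k$ packets has a schedule with delays below $16k$, and such a schedule can be computed in polynomial time. Hence, the worst-case delay on general networks is $\Theta(k)$. If the sources are distinct nodes of degree at least two, the bound improves to $10(k-1)$.

The main idea is to imitate waiting. We move the packets to an independent set of nodes, from which they leave along shortest paths. The departure times are fixed one packet after another, and each earlier packet excludes at most five values. These restrictions suffice to let every packet circle within distance two of its node until it departs, even when other packets pass through that node.

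We also give a deterministic local rule with delay at most $3k^3$ on every network. We do not obtain the constant $2$ known from the special families, and our linear bound is proved only off-line.

Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:model} sets up the model. In Section~\ref{sec:basic}, we state the main theorem, give the lower bound and deal with networks that are small compared to $k$. Section~\ref{sec:alg} contains the algorithm and its analysis. The local rule follows in Section~\ref{sec:local}, and Section~\ref{sec:disc} collects open questions.

\section{Pointers to the Literature}
\label{sec:lit}

Hajek~\cite{Hajek} showed that $k$ packets leave the $n$-dimensional hypercube within $n+2(k-1)$ steps if packets closer to their destinations are preferred. He also treated general networks with a single destination. Ben-Aroya et al.~\cite{BES} obtained a bound of the same form for the two-dimensional mesh. Borodin et al.~\cite{BRS} bounded the delay of each individual packet on hypercubes, meshes, trees and further families by charging its deflections to distinct other packets. We use their argument for trees, see also~\cite{FK,RSW}.

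Much less is known for arbitrary networks with many destinations. A fixed ranking of the packets delivers all of them within $k$ times the diameter. Brassil and Cruz~\cite{BC} gave a finer bound, which still depends on the distances between the destinations. Without suitable priorities, packets may circulate forever, even if every node advances as many of them as possible. Feige and Krauthgamer~\cite{FK} identified classes of networks where this cannot happen.

A different line of work allows packets to wait at their sources. Busch et al.~\cite{Direct} study direct routing, where injection times are chosen, e.g., greedily, so that no conflict occurs. Our choice of departure times follows this greedy pattern. Busch, Magdon-Ismail and Mavronicolas~\cite{Universal} emulate buffers by letting packets circulate in regions of an arbitrary network. Their delivery time is within a polylogarithmic factor of congestion plus dilation. This factor multiplies the distance, so their result is incomparable with ours.

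We borrow two more techniques. The proof of Lemma~\ref{lem:shift} adapts the method of Yu and LaValle~\cite{YL} for interchangeable agents, in which a shortest assignment orients the graph and the moves are pipelined. The analysis in Section~\ref{sec:local} adapts the time-path argument of Mansour and Patt-Shamir~\cite{MPS}. Choosing shortest paths with connected pairwise intersections is standard, see~\cite{BEFG} for a recent use in multi-agent routing.

\section{A Model for Routing without Buffers}
\label{sec:model}

\subsection{Network and rules}

The network is a finite, simple, connected, undirected graph $G=(V,E)$. Each edge $\{v,w\}$ provides the two \emph{arcs} $(v,w)$ and $(w,v)$. There are $k\ge1$ packets, and packet $p$ has a source $s_p$ and a destination $d_p$. A node $v$ is the source of at most $\deg(v)$ packets, since otherwise they could not all leave.

Step $t$ leads from time $t$ to time $t+1$. A \emph{schedule} assigns to every packet $p$ a walk from $s_p$ to $d_p$, which starts at time $0$ and uses one arc in every step. No two packets may \emph{collide}, i.e., use the same arc in the same step. In particular, a packet cannot wait at its source.

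A packet leaves the network when it first reaches its destination. Cutting a walk at that moment creates no collision. Hence, we may ignore early visits to the destination when we construct a schedule.

\subsection{Objective}

The \emph{delay} of $p$ is its arrival time minus $\dist(s_p,d_p)$. We want to bound all delays by a function of $k$ alone. An \emph{off-line} algorithm knows the whole instance. Under a \emph{local} rule, a node knows the network but sees only the packets currently present, their headers and their incoming edges.

\subsection{Making the network bipartite}

We call an instance \emph{bipartite} if $G$ is bipartite with sides $V_0$ and $V_1$ and all sources lie in $V_0$.

\begin{lemma}\label{lem:cover}
Every instance can be split into at most two bipartite instances, with the same source degrees and source-destination distances, such that any schedules for these instances yield a schedule for the original one without increasing an arrival time.
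\end{lemma}

\begin{proof}
Take the graph on $V\times\{0,1\}$ in which $(v,0)$ and $(w,1)$ are adjacent whenever $\{v,w\}\in E$. It has at most two components. Give $p$ the source $(s_p,0)$ and the destination $(d_p,\dist(s_p,d_p)\bmod 2)$. These nodes have distance $\dist(s_p,d_p)$, and degrees are preserved. At time $t$, all packets have second coordinate $t\bmod 2$. Thus, distinct arcs used in the same step project to distinct arcs of $G$.
\end{proof}

In a bipartite instance, we fix an edge $e_p$ at $s_p$ for each packet $p$. The sources lie on one side, so these edges can be chosen distinct. We say that $p$ \emph{holds} $e_p$ at time $0$, and that at a time $t>0$ it holds the edge it used in step $t-1$. In both cases, the packet is at the end of this edge that lies in $V_{t\bmod 2}$. It \emph{bounces} if it leaves by the edge it holds. The movement is free of collisions if the packets always hold distinct edges.

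We will also route on trees that are derived from $G$. Let $T$ be a subtree of $G$, and let $e=\{v,w\}$ be an edge outside $T$ with $v$ in $T$. To \emph{attach $e$ at $v$} means to add a new copy of $w$ as a leaf, joined to $v$ by $e$. Several distinct edges may be attached in this way. Since no edge is duplicated, collision-free walks in the resulting tree are collision-free in $G$.

\section{Basic Results on the Delay}
\label{sec:basic}

\subsection{Upper and lower bound}

We begin with the main result. Its proof is completed in Section~\ref{sec:alg}.

\begin{theorem}\label{thm:main}
Every instance with $k$ packets has a schedule in which each packet $p$ arrives by time $\dist(s_p,d_p)+16k-10$. Such a schedule can be computed in polynomial time.
\end{theorem}

A well-known example shows that the order of magnitude is best possible.

\begin{proposition}\label{prop:lower}
For every $k$, there is an instance in which every schedule delays some packet by at least $2(k-1)$.
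\end{proposition}

\begin{proof}
Let all packets start at the center of a star with $k$ leaves and have the same leaf as their destination. The arc to this leaf can only be used in even steps. Hence, the last packet arrives at time $2k-1$ or later.
\end{proof}

\subsection{Trees and networks with a small core}

On trees, this lower bound is the truth. We include the charging argument for completeness.

\begin{lemma}[\cite{BRS}]\label{lem:tree}
If $G$ is a tree, a schedule with delays at most $2(k-1)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
In each step, every packet requests the arc towards its destination. Each requested arc is given to one of the requesting packets. The others are deflected to distinct unused arcs, which is possible because a node $v$ never contains more than $\deg(v)$ packets. The delay of a packet is twice the number of its deflections.

Suppose that $p$ is deflected at $v$ in step $t$. Follow the packet that received the arc requested by $p$. Whenever the followed packet is deflected, switch to the packet that received its arc. The resulting walk never turns back, so it is a path. It ends when some packet $q$ is delivered at time $t^*=t+\dist(v,d_q)$. We charge the deflection to $q$.

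In step $t$, packet $p$ moves away from $d_q$. Therefore, if $p$ is at $v'$ at a time $t'>t$, then $t'+\dist(v',d_q)\ge t^*+2$. It follows that $q\ne p$ and that no later deflection of $p$ is charged to $q$.
\end{proof}

The \emph{core} of $G$ is the subgraph induced by the nodes of degree at least two. It is connected or empty. Let $\alpha$ be the size of a largest independent set in the core.

\begin{lemma}\label{lem:small}
For a bipartite instance with $\alpha<k$, a schedule that delivers all packets by time $4k-3$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
The core is bipartite, so it has at most $2\alpha\le 2k-2$ nodes. Hence, every path in $G$ has at most $2k-1$ edges. Take a spanning tree of $G$ and attach each missing edge $e_p$ at $s_p$. Now every source has at least as many incident edges as packets. By Lemma~\ref{lem:tree}, all packets arrive by time $(2k-1)+2(k-1)$.
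\end{proof}

\section{Computing Schedules with Linear Delay}
\label{sec:alg}

Throughout this section, the instance is bipartite. If $\alpha\ge k$, the algorithm has three stages.
\begin{enumerate}
\item Each packet $p$ is moved to its own \emph{home} $u_p$, a node close to its source. The homes are pairwise non-adjacent and have degree at least two.
\item Each packet gets a shortest path $P_p$ from $u_p$ to $d_p$ and a departure time $\tau_p$. Its traversal of $P_p$, started at time $\tau_p$ and never interrupted, is called its \emph{run}.
\item The time until the departure is filled with closed walks of length two or four.
\end{enumerate}
Algorithm~\ref{algo:main} summarizes the procedure. We treat the stages in turn.

\begin{algorithm2e}[ht]
\KwIn{a bipartite instance with packets $1,\dots,k$}
\KwOut{a walk for every packet}
\If{$\alpha<k$}{\Return the schedule of Lemma~\ref{lem:small}\;}
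route each packet $p$ so that it is at a home $u_p$ at time $\sigma_p\in\{4k-1,4k\}$\;
\For{$p:=1$ \KwTo $k$}{
  $P_p:=$ the canonical shortest path from $u_p$ to $d_p$\;
  $\tau_p:=\sigma_p$\;
  \While{$p$ and some $q<p$ violate (R1) or (R2)}{$\tau_p:=\tau_p+2$\;}
}
\For{$p:=1$ \KwTo $k$}{
  extend the walk of $p$ by short and long loops until time $\tau_p$\;
  append $P_p$\;
}
\caption{\textsc{Spread and Run}}\label{algo:main}
\end{algorithm2e}

\subsection{Moving the packets to their homes}

It does not matter which packet gets which home, provided that the home is near. So we first study interchangeable packets on a tree whose two sides are $V_0$ and $V_1$. A node is \emph{inner} if it is not a leaf.

\begin{lemma}\label{lem:shift}
Let $T$ be a tree with at most $n$ inner nodes, and let $X$ and $Y$ be sets of $m\ge1$ edges each. If $m$ packets hold the edges of $X$ at time $0$, they can be routed without collisions so that they hold the edges of $Y$ at all times $t\ge n+2m-1$.
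\end{lemma}

\begin{proof}
We may assume that $T$ has an inner node, since otherwise $X=Y$ and bouncing suffices.

We first orient the tree. Regard the edges as segments of length one. Choose a bijection $\pi:X\to Y$ that minimizes the total length of the paths from the midpoint of $x$ to the midpoint of $\pi(x)$. No two of these paths traverse a half-edge in opposite directions, since exchanging their targets would reduce the total length. Nor are the two halves of an edge traversed in opposite directions. Indeed, no path could then pass through the midpoint, so two paths would start there or two would end there. Hence, $T$ has an orientation in which, for every $x\in X$, there is a directed path with first edge $x$ and last edge $\pi(x)$.

Choose integer heights $h(v)$ that increase by one along every oriented edge and are even exactly on $V_0$. After adding an even constant, the smallest height of an inner node is $0$ or $1$. The inner nodes form a subtree, so their heights lie between $0$ and $n$.

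Next, we ignore time and transform $X$ into $Y$ by $m$ successive \emph{moves}. A move takes one packet forward along a directed path of unoccupied edges, and it may be trivial. We process the targets $y\in Y$ in order of non-increasing height of their heads. We maintain that the processed targets are occupied, and that the remaining packets are assigned bijectively to the remaining targets, each with a directed path to its target.

Consider the next target $y$ and the directed path to $y$ from the edge $x$ of its assigned packet. This path contains no processed target, because its edges before $y$ have lower heads. Let $x'$ be its last occupied edge. Exchange the targets of the packets on $x$ and $x'$. This preserves the invariant, as $x'$ is reachable from $x$. Then move the packet from $x'$ to $y$.

Finally, we pipeline the moves, which we number $0,\dots,m-1$. Each move is a sequence of \emph{shifts}, in which a packet changes from one edge to the next at an inner node. Perform the shift of move $j$ at node $v$ in step $h(v)+2j$, and let packets bounce whenever they do not shift. The parity of this step ensures that a packet holding an edge at $v$ is indeed at $v$.

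Consider two shifts that involve a common edge. Let the one that comes first in the sequential execution belong to move $j$ and node $v$, and the other to move $j'$ and node $v'$. Then either $j=j'$ and $h(v')=h(v)+1$, or $j<j'$ and $h(v')\ge h(v)-1$. In both cases, $h(v)+2j<h(v')+2j'$. Thus, every edge sees its shifts in distinct steps and in the sequential order. By induction over time, each shift finds its old edge occupied and its new edge free, and the final set of edges is $Y$. No shift takes place after step $n+2m-2$.
\end{proof}

To apply the lemma, we need an independent set that is dense near every group of sources. A maximum independent set of the core has this property.

\begin{lemma}\label{lem:homes}
Let $\alpha\ge k$. There are distinct, pairwise non-adjacent core nodes $u_p$ with $\dist(s_p,u_p)\le 2k$ and a collision-free routing in which each packet $p$ holds a fixed edge at $u_p$ at all times $t\ge 4k-1$.
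\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set of the core. The other core nodes form a minimum vertex cover of the core. By K\H{o}nig's theorem, there is a matching of the same size, and it matches every node of this cover to a node of $I$. Hence, the core is partitioned into $\alpha$ connected \emph{cells}, each consisting of one node of $I$ and at most one further node.

The \emph{anchor} of $p$ is $s_p$ if this node lies in the core. Otherwise, it is the other end of $e_p$, which then lies in the core. We construct disjoint connected unions of cells, called \emph{clusters}. Initially, every cell that contains an anchor is a cluster. We maintain that no cluster has more cells than packets anchored in it.

Suppose that some cluster has fewer cells than packets. Since $\alpha\ge k$, it is not the whole core, so it is adjacent to another cell. If this cell belongs to a cluster, merge the two clusters. Otherwise, add the cell. Both operations preserve the invariant, and the process terminates. In the end, a cluster $C$ with $m$ packets has exactly $m$ nodes of $I$ and at most $2m$ nodes in total.

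For each cluster $C$, take a spanning tree of $G[C]$. For every packet $p$ anchored in $C$ whose edge $e_p$ is missing from this tree, attach $e_p$ at the anchor. Call the result $T_C$. These trees are edge-disjoint: the edges $e_p$ are distinct, and an edge with an end in $C$ does not belong to the spanning tree of another cluster.

For each $u\in I\cap C$, choose an edge $g(u)$ of $T_C$ at $u$. The chosen edges are distinct because $I$ is independent. All inner nodes of $T_C$ lie in $C$. By Lemma~\ref{lem:shift}, the $m$ packets of $C$ can hold the edges $g(u)$ from time $4m-1\le4k-1$ on. If $p$ ends on $g(u)$, set $u_p=u$. The anchor of $p$ and $u_p$ both lie in $C$, so $\dist(s_p,u_p)\le 1+(2m-1)\le 2k$.
\end{proof}

In particular, $p$ is at $u_p$ at the time $\sigma_p\in\{4k-1,4k\}$ with $u_p\in V_{\sigma_p\bmod 2}$. The next two stages use only the following properties.
\begin{itemize}
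\item[(H)] The homes are distinct, pairwise non-adjacent and of degree at least two. Packet $p$ is at $u_p$ at time $\sigma_p$, and any two of the times $\sigma_p$ differ by at most one.
\end{itemize}

\subsection{Choosing the departure times}

Number the edges $1,2,\dots,|E|$ and give edge $i$ the weight $1+2^{-i}$. Any two nodes are then joined by a unique path of minimum weight, which we call \emph{canonical}. It is a shortest path in $G$, and its subpaths and its reverse are canonical as well. Consequently, if two canonical paths intersect, their common nodes form a subpath of both.

Let $P_p$ be the canonical path from $u_p$ to $d_p$. For a departure time $\tau_p\equiv\sigma_p\pmod 2$, the run of $p$ visits a node $v$ of $P_p$ at time
\[
T_p(v)=\tau_p+\dist(u_p,v).
\]
The parity of this time depends only on the side of $v$. Two runs \emph{meet} at $v$ if they visit $v$ at the same time. For any two packets $p\neq q$, we require the following.
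\begin{itemize}
\item[(R1)] If $P_p$ and $P_q$ contain the same arc $(v,w)$, then $|T_p(v)-T_q(v)|\ge 6$.
\item[(R2)] If their runs meet at $v$, then $v$ is the middle node of a subpath of $P_p$ with four edges whose reverse is a subpath of $P_q$.
\end{itemize}
We cannot afford to forbid all meetings. Two packets that traverse a long path in opposite directions meet unless one of them waits for the other to finish.

\begin{lemma}\label{lem:times}
Algorithm~\ref{algo:main} finds departure times that satisfy (R1) and (R2), with $\sigma_p\le\tau_p\le\sigma_p+10(k-1)$.
\end{lemma}

\begin{proof}
It suffices to show that each earlier packet $q$ excludes at most five of the values $\sigma_p,\sigma_p+2,\sigma_p+4,\dots$ for $\tau_p$.

If $P_p$ and $P_q$ share an arc, they traverse their common subpath in the same direction. On this subpath, $T_p-T_q$ is an even constant. We exclude the five values of $\tau_p$ for which it lies in $\{-4,-2,0,2,4\}$. Then (R1) holds and the runs do not meet.

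Otherwise, (R1) is void. The intersection is empty, a single node, or a path traversed in opposite directions. Condition (R2) can only fail if the runs meet at one of its first two or last two nodes. Each of these nodes excludes at most one value.
\end{proof}

By (R1), runs do not collide. Moreover, no three runs meet at a node at the same time. By (R2), two of them would both leave along the edge by which the third has arrived.

\subsection{Waiting without a buffer}

Let packet $p$ be at its home $u=u_p$ at a time $t$ with $\sigma_p\le t<\tau_p$. It proceeds in one of two ways.

\begin{description}
\item[Long loop.] Suppose that the runs of two packets $q$ and $q'$ meet at $u$ at time $t+2$. Let $q$ approach along the nodes $w',w,u$. By (R2), $q'$ leaves along $u,w,w'$. Then $p$ walks along $u,w,w',w,u$, see Figure~\ref{fig:loop}.
\item[Short loop.] Otherwise, $p$ walks along $u,x,u$. Here, $x$ is a neighbor of $u$ such that no run uses $(u,x)$ in step $t$ or $(x,u)$ in step $t+1$.
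\end{description}

\begin{figure}[ht]
\centering
\begin{tabular}{l|cccc}
step & $t$ & $t+1$ & $t+2$ & $t+3$\\\hline
run of $q$ & $(w',w)$ & $(w,u)$ & & \\
run of $q'$ & & & $(u,w)$ & $(w,w')$\\
long loop of $p$ & $(u,w)$ & $(w,w')$ & $(w',w)$ & $(w,u)$
\end{tabular}
\caption{The arcs of a long loop. Packet $p$ leaves two steps ahead of $q'$ and returns two steps behind $q$.}\label{fig:loop}
\end{figure}

\begin{lemma}\label{lem:wait}
Assume (H), (R1) and (R2). Then the prescribed loops exist, each packet $p$ is at $u_p$ at time $\tau_p$, and there is no collision among the loops and the runs.
\end{lemma}

\begin{proof}
A run uses no arc twice. Together with (R1), this gives the following fact.
\begin{equation}\label{eq:gap}
\text{Two different uses of an arc by runs are at least six steps apart.}
\end{equation}

We first show that the neighbor $x$ for a short loop exists. If $p$ has just finished a long loop through $w$, then runs used $(w,u)$ in step $t-3$ and $(u,w)$ in step $t-2$. By~\eqref{eq:gap}, we can take $x=w$.

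In all other cases, at most one run visits $u$ at time $t$. If $p$ has just finished a short loop, this follows from the rule applied at time $t-2$. If $t=\sigma_p$, no run has made two steps yet, so (R2) excludes a meeting.

Suppose that exactly one run visits $u$ at time $t$. It is not the run of $p$, and homes are distinct, so it does not start at $u$. Thus, it arrived by an arc $(x,u)$ in step $t-1$. It does not return to $x$, and by~\eqref{eq:gap} no run uses $(x,u)$ in step $t+1$. Hence, this $x$ works. If no run visits $u$ at time $t$, then no run leaves $u$ in step $t$, and at most one enters $u$ in step $t+1$. Since $\deg(u)\ge2$, a suitable neighbor remains.

Next, we check the departure. The run of $p$ starts at $u$, so by (R2) no other run visits $u$ at time $\tau_p$. Thus, $p$ does not begin a long loop at time $\tau_p-2$. As $\tau_p-\sigma_p$ is even, the loops end exactly at time $\tau_p$.

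It remains to exclude collisions. Short loops avoid the runs by definition. Every arc of a long loop is used by a run exactly two steps earlier or later, so long loops avoid the runs by~\eqref{eq:gap}. For two loops of different packets, there are three cases.

\emph{Two short loops.} No edge contains two homes, so the loops use different edges.

\emph{A long and a short loop.} We use the notation of Figure~\ref{fig:loop}. The node $w$ is adjacent to $u$ and hence is not a home. So the short loop would have to be $w',w,w'$. If it used $(w,w')$ in step $t+1$, it would use $(w',w)$ in step $t$, as the run of $q$ does. If it used $(w',w)$ in step $t+2$, it would use $(w,w')$ in step $t+3$, as the run of $q'$ does. Both contradict the definition of a short loop.

\emph{Two long loops.} Suppose that both use an arc $a$ in step $\theta$. If $a$ lies in the first half of one of the loops, a run uses $a$ in step $\theta+2$. If it lies in the second half, a run uses $a$ in step $\theta-2$. By~\eqref{eq:gap}, $a$ lies in the same half of both loops, and the run is the same. In the first half, the home of the loop is the tail of $a$ if this tail is a home, and otherwise it is the node before the tail on the run. In the second half, it is the head of $a$ if this head is a home, and otherwise it is the node after the head on the run. Hence, both loops have the same home, a contradiction.
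\end{proof}

\subsection{Correctness of the algorithm}

We can now combine the three stages.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cover}, it suffices to analyze Algorithm~\ref{algo:main} on a bipartite instance. If $\alpha<k$, Lemma~\ref{lem:small} applies, and $4k-3\le 16k-10$.

Otherwise, packet $p$ follows the routing of Lemma~\ref{lem:homes} until time $\sigma_p$, and afterwards its loops and its run. There is no collision within the first part, and by Lemma~\ref{lem:wait} there is none within the second part. The parts overlap only in step $4k-1$. In this step, packets in the first part enter their homes, whereas packets in the second part leave their homes. No arc joins two homes, so these packets do not collide either.

By Lemmas~\ref{lem:homes} and~\ref{lem:times}, packet $p$ arrives by time
\[
\tau_p+\dist(u_p,d_p)\le 4k+10(k-1)+2k+\dist(s_p,d_p)=\dist(s_p,d_p)+16k-10.
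\]
Apart from elementary steps, the algorithm computes a maximum bipartite matching with a minimum vertex cover, minimum-cost assignments, and shortest paths for weights with $\Oh(|E|)$ bits. Hence, it runs in polynomial time.
\end{proof}

The first stage can be skipped in an important special case, which includes permutation routing on networks without leaves.

\begin{corollary}\label{cor:distinct}
If the sources are distinct nodes of degree at least two in an arbitrary network, there is a schedule with delays at most $10(k-1)$.
\end{corollary}

\begin{proof}
After the construction of Lemma~\ref{lem:cover}, the sources are distinct and lie on one side. Thus, (H) holds with $u_p=s_p$ and $\sigma_p=0$. Now apply Lemmas~\ref{lem:times} and~\ref{lem:wait}.
\end{proof}

\section{Connection to Greedy Routing with Buffers}
\label{sec:local}

Algorithm~\ref{algo:main} needs to know all packets in advance. With buffers, no such knowledge is required, since the loser of a conflict can simply wait for one step~\cite{MPS}. In this section, we imitate this behavior locally. The loser bounces for a long time. It may be pushed away meanwhile, but the distance it covers is small compared to the time that passes.

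The network is arbitrary here. Fix an integer $M\ge 2k^2$. Every packet carries a counter, which is initially zero. At time $0$, each node assigns distinct incident edges to its packets as their incoming edges. In every step, a node does the following.
\begin{enumerate}
\item Each packet with counter zero requests the first edge of a shortest path to its destination. Each requested edge goes to one of the requesting packets, the \emph{winner}. The other requesting packets set their counters to $M$.
\item Each packet with a positive counter leaves by its incoming edge, unless a winner takes this edge. In that case, it is \emph{pushed} by this winner. The pushed packets take distinct edges that are still unused.
\item All positive counters are decreased by one.
\end{enumerate}
The packets at a node have distinct incoming edges, so the rule can always be carried out. Winners may be chosen arbitrarily, e.g., by a priority list of the incoming edges.

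The $M$ steps that begin with a lost request form a \emph{rest}, and the packet that won the edge is the \emph{cause} of this rest. A rest is \emph{complete} unless it is cut short by the delivery of the packet. A \emph{streak} is a maximal sequence of consecutive steps in which a packet wins. Each of these steps reduces the distance to the destination, so a streak follows a shortest path.

\begin{lemma}\label{lem:rest}
The first and the last node of a rest have distance at most $k$.
\end{lemma}

\begin{proof}
Suppose that one streak pushes $p$ in two steps $t<t'$. Let $v$ and $x$ be the positions of $p$ at times $t$ and $t'-1$. Then $\dist(v,x)\le t'-1-t$. However, the streak visits $v$ at time $t$ and $x$ at time $t'+1$, so $\dist(v,x)=t'+1-t$. This is a contradiction.

Two streaks of the same packet are separated by at least $M$ steps of rest. Hence, they cannot both have a step within one rest of $p$. Thus, $p$ is pushed at most $k-1$ times during a rest. It changes its edge only when it is pushed, so it uses at most $k$ different edges.
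\end{proof}

\begin{theorem}\label{thm:local}
Under the local rule, every packet has delay at most $k(M+k)$. For $M=2k^2$, this is at most $3k^3$.
\end{theorem}

\begin{proof}
A rest takes at most $M$ steps and increases the distance to the destination by at most $k$. Every other step reduces this distance by one. So it suffices to show that no packet begins $k+1$ rests. Suppose that $p$ begins its $(k+1)$-st rest $R$ at node $v^*$ at time $t^*$.

A \emph{chain} is a sequence of winning steps and complete rests, of any packets, each of which starts where and when the previous one ends. Consider all chains that lead from $s_p$ at time $0$ to $v^*$ at time $t^*$ and contain at least $k$ rests. The walk of $p$ is one of them. For such a chain, list its rests followed by $R$, and let $t_1<\dots<t_{k+1}$ be the starting times of the first $k+1$ entries. Choose a chain for which $(t_1,\dots,t_{k+1})$ is lexicographically largest.

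Two of these entries, with indices $i<j$, have the same cause $q$. Let them start at the nodes $v$ and $v'$. Between the times $t_i$ and $t_j$, the chain contains $r=j-i\le k$ rests. By Lemma~\ref{lem:rest},
\[
\dist(v,v')\le t_j-t_i-r(M-k).
\]
Packet $q$ wins at $v$ in step $t_i$ and at $v'$ in step $t_j$. Between these times, its walk consists of winning steps and some number $c$ of complete rests. Therefore,
\[
\dist(v,v')\ge\dist(v,d_q)-\dist(v',d_q)\ge t_j-t_i-c(M+k).
\]
Together, these inequalities give $c(M+k)\ge r(M-k)$. If $c\le r-1$, then $M\le(2r-1)k<2k^2$, contrary to the choice of $M$. Hence, $c\ge r$.

Now replace the part of the chain between $t_i$ and $t_j$ by the walk of $q$. The new chain has the same ends and still contains at least $k$ rests. Its first $i-1$ rests are unchanged. Its $i$-th rest starts after $t_i$, because $q$ wins in step $t_i$. This contradicts the choice of the chain.
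\end{proof}

For $M=2k^2$, the counter takes $\Oh(\log k)$ bits, and the nodes store nothing between steps. The proof does not use that all packets start at time $0$. It remains valid if the $k$ packets are injected at arbitrary times, each at a node with an unused incoming edge, and delays are measured from the injection.

\section{Discussion}
\label{sec:disc}

By Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}, the best delay that can be guaranteed for $k$ packets on all undirected networks lies between $2k-2$ and $16k-10$. Thus, in the worst case, giving up all buffers increases the delay only by a constant factor. Is the lower bound the exact answer, as it is on trees? Our method cannot show this, since it keeps runs on a common arc six steps apart to leave room for the loops.

The larger gap concerns local rules. The cubic bound arises because each of up to $k$ rests must be long enough to outweigh the displacement accumulated over $k$ rests. Is there a local rule with linear delay, and can it work without knowing a bound on $k$? Finally, both of our algorithms hold packets back even when a useful edge is free. It would be interesting to know which delays are achievable if every packet has to advance whenever it can.

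\end{document}
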